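\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfR}{\mathbf R}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Common subgroups of hyperbolic lattices}
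\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether the length spectrum of a non-arithmetic hyperbolic $3$--manifold determines its commensurability class. We study the geometry that two finite volume hyperbolic $n$--orbifolds can share, with no assumption on their trace fields. Our main result is a gap theorem: if the orbifolds are not commensurable, then the critical exponents of their common subgroups are bounded away from $n-1$. We deduce that a matching of closed geodesics which is realized by subexponentially many isometries forces commensurability, and in the non-arithmetic case forces the manifolds to be a Sunada pair. We also prove a strong form of the analogue of the length spectrum problem in which cyclic subgroups are replaced by subgroups with sufficiently many generators.
\end{abstract}

\maketitle

\section{Introduction}

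Reid \cite{Reid92} proved that isospectral arithmetic hyperbolic surfaces are commensurable, and Chinburg--Hamilton--Long--Reid \cite{CHLR} did the same for the length spectra of arithmetic hyperbolic $3$--manifolds. Whether arithmeticity is needed is a long-standing question; see \cite{Reid14}. Futer--Millichap \cite{FM} showed that non-commensurable manifolds can share a long initial segment of their length spectra. Their manifolds differ by a cut and paste operation, and so have large isometric pieces.

This question led to the study of invariants built from subgroups which are not cyclic. Linowitz--McReynolds--Miller \cite{LMM} considered areas of totally geodesic surfaces, and asked what is determined by various families of surface subgroups. At one extreme, non-commensurable manifolds can share any finite number of areas \cite{LMM}. At the other, manifolds which share a single virtual fiber subgroup are commensurable; see McReynolds--Reid \cite{McR}. In this paper we ask how large a common subgroup of two non-commensurable lattices can be.

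Fix $n\geq 2$ and a point $o\in\bfH^n$, and let $G=\Isom^+(\bfH^n)$. The \emph{critical exponent} $\delta(\Delta)$ of a discrete group $\Delta<G$ is the abscissa of convergence of $\sum_{\gamma\in\Delta}e^{-s\,d(o,\gamma o)}$. It is at most $n-1$, with equality for lattices. Every lattice with positive virtual first Betti number also has subgroups of infinite index with exponent $n-1$. Our main theorem says that the intersection of two lattices cannot come close to behaving in this way. Throughout, $f\ll g$ means that $|f|\leq Cg$ for a constant $C$ depending only on the lattices and on any data described as fixed.

\begin{theorem}\label{thm:gap}
Let $\Gamma_1,\Gamma_2<G$ be lattices. There are $\epsilon,C>0$ such that for every $g\in\Isom(\bfH^n)$, the group $\Delta_g=\Gamma_1\cap g\Gamma_2g^{-1}$ either has finite index in $\Gamma_1$ or satisfies
\[ \sum_{\gamma\in\Delta_g}e^{-(n-1-\epsilon)\,d(o,\gamma o)}\leq C. \]
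In the second case $\delta(\Delta_g)\leq n-1-\epsilon$.
\end{theorem}

The lattices may have torsion and cusps, and $\Delta_g$ need not be finitely generated. As an application we obtain the following corollary.

\begin{cor}\label{cor:main}
Let $M_i=\bfH^n/\Gamma_i$ for $i=1,2$, and let $\epsilon$ be as in Theorem \ref{thm:gap}.
\begin{enumerate}
\item If a group $\Delta$ with $\delta(\Delta)>n-1-\epsilon$ is conjugate into both $\Gamma_1$ and $\Gamma_2$, then $M_1$ and $M_2$ are commensurable.
\item Suppose that $\Gamma_1=\Gamma_2=\Gamma$. If $\Delta<\Gamma$ has $\delta(\Delta)>n-1-\epsilon$, then every isometry which conjugates $\Delta$ into $\Gamma$ commensurates $\Gamma$.
\item Suppose that $M_1,M_2$ are non-commensurable manifolds. There is $c>0$ such that every compact connected Riemannian $n$--manifold $N$ which immerses isometrically in both satisfies $\area(\partial N)\geq c\vol(N)$.
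\end{enumerate}
\end{cor}

When $n=3$, virtual fiber groups have exponent $2$. Part (1) therefore extends the result on virtual fibers to quasi-Fuchsian groups whose limit sets have dimension close to $2$, and to subgroups of any other topological type. By (2) and the commensurator theorem of Margulis \cite[Ch IX]{Margulis}, a non-arithmetic lattice has only finitely many hidden symmetries even if we allow them to be defined on thin subgroups of large exponent. By (3), no passage to finite covers makes $M_1$ and $M_2$ isometric outside regions whose boundaries have negligible area.

We now return to closed geodesics. Suppose that $M_1,M_2$ are manifolds, and let $\mathcal C_i(L)$ be the set of primitive loxodromic conjugacy classes of $\Gamma_i$ of length at most $L$. A \emph{matching} is a length preserving bijection $\Phi$ from the primitive loxodromic classes of $\Gamma_1$ to those of $\Gamma_2$. Thus a matching exists exactly when the length spectra agree. Fix $D$ so large that each such class of $\Gamma_1$ contains an element whose axis passes within $D$ of $o$, and call these elements \emph{short representatives}. A set $F\subset\Isom(\bfH^n)$ \emph{realizes} $\Phi$ on a class $\mathfrak c$ if $g\gamma g^{-1}\in\Phi(\mathfrak c)$ for some $g\in F$ and some short representative $\gamma$ of $\mathfrak c$.

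We call $M_1,M_2$ a \emph{Sunada pair} if, after conjugating $\Gamma_2$, both groups lie in a lattice $\Gamma<\Isom(\bfH^n)$ and the $\Gamma$--modules $\bfC[\Gamma/\Gamma_1]$ and $\bfC[\Gamma/\Gamma_2]$ are isomorphic. Sunada's construction \cite{Sunada} matches classes which are conjugate in $\Gamma$, so a finite set of coset representatives realizes the whole matching. Our second result is a converse which allows exponentially many isometries, provided that the exponent is small.

\begin{theorem}\label{thm:matching}
Let $M_1,M_2$ be orientable, finite volume hyperbolic $n$--manifolds. There is $c>0$ with the following property. Let $\Phi$ be a matching. Suppose that for $L$ in an unbounded set, some set of at most $e^{cL}$ isometries realizes $\Phi$ on a proportion $\theta_L$ of the classes in $\mathcal C_1(L)$.
\begin{enumerate}
\item If $\theta_L\geq e^{-cL}$, then $M_1$ and $M_2$ are commensurable.
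\item If $\theta_L\to1$ and $M_1$ is non-arithmetic, then $M_1,M_2$ is a Sunada pair.
\end{enumerate}
\end{theorem}

Other converses of this kind include Pesce's converse to Sunada's theorem for generic metrics \cite{Pesce} and the converse to Vign\'eras's construction for principal congruence manifolds of Katz--McReynolds \cite{KM}.

Theorem \ref{thm:matching} does not settle the length spectrum problem, since we cannot show that an arbitrary matching satisfies its hypothesis. The corresponding hypothesis can be removed once a closed geodesic is replaced by a subgroup with enough generators. In that setting a very sparse family of common subgroups already forces commensurability. Let $B_R=\{\gamma\in\Gamma_1: d(o,\gamma o)\leq R\}$.

\begin{theorem}\label{thm:tuples}
Let $\Gamma_1,\Gamma_2<G$ be lattices whose quotient orbifolds are not commensurable. There are an integer $r$ and a number $c>0$ such that the proportion of $r$--tuples in $B_R^{\,r}$ which generate a group conjugate into $\Gamma_2$ is $\ll e^{-cR}$.
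\end{theorem}

The proof of Theorem \ref{thm:gap} follows the plan by which Bader--Fisher--Miller--Stover \cite{BFMS} and Margulis--Mohammadi \cite{MM} proved that a manifold with infinitely many totally geodesic hypersurfaces is arithmetic. They use equidistribution of closed orbits to show that a Galois conjugate representation must extend to $G$. Our orbits are not closed and carry no finite invariant measure. We use an invariant mean on a union of discrete orbits in $G/\Gamma_2$ instead, obtained as in Brooks \cite{Brooks}. The device of turning the part of a mean that concentrates near a point into a measure on a projective space comes from proofs of relative property (T); see \cite{Burger,IS}.

\section{Background}

\subsection{Notation}

If $n\neq3$, let $\bfF=\bfR$ and let $\bfG$ be the adjoint group of $\mathrm{SO}(n,1)$. If $n=3$, let $\bfF=\bfC$ and $\bfG=\PGL(2)$. In both cases $\bfG$ is a connected, absolutely simple, adjoint group over $\bfQ$, and $G$ is the identity component of $\bfG(\bfF)$. We view $\bfG$ as a matrix group by its adjoint representation, and traces and eigenvalues refer to this representation unless we say otherwise. The Lie algebra of $G$ is $\frg$, and $\ell(\gamma)$ is the translation length of $\gamma$. A subgroup of $G$ is \emph{Zariski dense} if it is so when $G$ is regarded as a real group. Such a subgroup is also Zariski dense in $\bfG$, and every lattice is Zariski dense by Borel's theorem. An element of a lattice which is not loxodromic has a unipotent power.

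We use two standard counting results. For a lattice $\Gamma_1$ we have $|B_R|\asymp e^{(n-1)R}$. For a finite volume manifold, the prime geodesic theorem \cite{GW} says that the number of primitive loxodromic classes of length at most $L$ is asymptotic to
\begin{equation}\label{eq:pgt}
\pi(L)=\frac{e^{(n-1)L}}{(n-1)L}.
\end{equation}
In particular the lengths of a lattice do not lie in a discrete subgroup of $\bfR$.

\subsection{The bottom of the spectrum}

For a discrete group $\Delta<G$, let $\lambda_0(\Delta)$ be the bottom of the spectrum of the Laplacian on $\bfH^n/\Delta$. Write $\delta=\delta(\Delta)$. By \cite{Sullivan}, $\lambda_0(\Delta)=\delta(n-1-\delta)$ if $\delta\geq(n-1)/2$, and $\lambda_0(\Delta)=(n-1)^2/4$ otherwise.

\begin{lemma}\label{lem:zariski}
There is $\lambda_n>0$ such that $\lambda_0(\Delta)\geq\lambda_n$ for every discrete $\Delta<G$ which is not Zariski dense.
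\end{lemma}
\begin{proof}
Such a group fixes a point of $\bfH^n\cup\partial\bfH^n$ or preserves a proper totally geodesic subspace \cite{CG}. Hence $\delta(\Delta)\leq\max\{(n-1)/2,\,n-2\}$.
\end{proof}

\begin{lemma}\label{lem:series}
Fix a lattice $\Gamma_1$ and $\lambda_*>0$. There are $\epsilon,C>0$ such that every $\Delta<\Gamma_1$ with $\lambda_0(\Delta)\geq\lambda_*$ satisfies $\sum_{\gamma\in\Delta}e^{-(n-1-\epsilon)d(o,\gamma o)}\leq C$. Consequently $|\Delta\cap B_R|\leq Ce^{(n-1-\epsilon)R}$.
\end{lemma}
\begin{proof}
Choose $s=n-1-\epsilon>(n-1)/2$ so that $\beta=s(n-1-s)\leq\lambda_*/2$. If $p_t$ is the heat kernel of $\bfH^n$, then the Green function $\mathcal G(x,y)=\int_0^\infty e^{\beta t}p_t(x,y)\,dt$ satisfies $\mathcal G(x,y)\gg e^{-s\,d(x,y)}$. Let $B$ be the unit ball about $o$ and put $f=\sum_{\gamma\in\Delta}1_{\gamma B}$. Since $\Delta<\Gamma_1$, the norm of $f$ in $L^2(\bfH^n/\Delta)$ is bounded independently of $\Delta$. Let $P_t$ be the heat semigroup of $\bfH^n/\Delta$. Unfolding gives
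\[ \sum_{\gamma\in\Delta}\int_B\int_B\mathcal G(x,\gamma y)\,dx\,dy=\int_0^\infty e^{\beta t}\langle P_tf,f\rangle\,dt\leq\frac{2\|f\|^2}{\lambda_*}.\qedhere \]
\end{proof}

A \emph{mean} on a set $Z$ is a positive linear functional $m$ on $\ell^\infty(Z)$ with $m(1)=1$. We write $m(A)$ for $m(1_A)$. The next lemma is a version of a theorem of Brooks \cite{Brooks}.

\begin{lemma}\label{lem:mean}
If $\Delta_j$ are subgroups of a lattice $\Gamma_1$ and $\lambda_0(\Delta_j)\to0$, then $\bigsqcup_j\Gamma_1/\Delta_j$ carries a $\Gamma_1$--invariant mean.
\end{lemma}
\begin{proof}
Let $f_j$ be a smooth, compactly supported function on $\bfH^n/\Delta_j$ with $\int f_j^2=1$ and $\eta_j=\int|df_j|^2\to0$. Define $F_j\colon\bfH^n\to\ell^2(\Gamma_1/\Delta_j)$ by $F_j(x)(\gamma\Delta_j)=f_j(\gamma^{-1}x)$. This map is $\Gamma_1$--equivariant. The function $\|F_j\|$ on $M_1=\bfH^n/\Gamma_1$ has $L^2$ norm $1$ and energy at most $\eta_j$. As $0$ is a simple, isolated point of the spectrum of $M_1$, the functions $\|F_j\|$ converge in $L^2$ to a positive constant.

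Fix a ball $B_0$, and a larger ball $B$ which contains $B_0$ and its translates by a finite generating set of $\Gamma_1$. Let $v_j$ be the average of $F_j$ over $B$. The Poincar\'e inequality gives $\int_B\|F_j-v_j\|^2\ll\eta_j$. Therefore $\|v_j\|$ converges to a positive number. Comparing $F_j$ on $B_0$ and on $\gamma B_0$ shows that $\|\gamma v_j-v_j\|^2\ll\eta_j$ for each generator $\gamma$. So the probability measures $v_j^2/\|v_j\|^2$ are asymptotically invariant in $\ell^1$. Any weak--$*$ accumulation point of them is an invariant mean.
\end{proof}

\subsection{Invariant measures at infinity}

We will use Furstenberg's lemma \cite{Furstenberg}, \cite[\S 3.2]{Zimmer} in the following form.

\begin{lemma}[Furstenberg]\label{lem:furstenberg}
Let $V$ be a finite dimensional vector space over a local field and let $\Gamma<\GL(V)$ have unbounded image in $\PGL(V)$. If no finite index subgroup of $\Gamma$ preserves a nonzero proper subspace, then $\Gamma$ preserves no probability measure on $\bfP(V)$.
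\end{lemma}

This applies to a lattice in $G$ acting on $\bfR^{n,1}$, or on the real vector space $\frg$. It also has the following consequence. Let $k$ be a local field of characteristic zero, and let $\mathcal X$ be the symmetric space or Bruhat--Tits building of $\bfG(k)$. Then an unbounded subgroup of $\bfG(k)$ which is Zariski dense in $\bfG$ preserves no probability measure on the visual boundary $\partial\mathcal X$. Indeed, the stabilizer of a boundary point is a proper parabolic subgroup. This gives an equivariant Borel map from $\partial\mathcal X$ to a finite union of flag varieties, and each of these embeds in the projective space of an irreducible representation.

The next lemma produces the measures to which these facts will be applied.

\begin{lemma}\label{lem:escape}
Let $\Gamma$ act on a set $Z$ preserving a mean $m$, and by homeomorphisms on a compact metric space $W$. Let $\varphi\colon Z\to[0,\infty)$ and $\psi\colon Z\to W$ be maps. Suppose that for each $\gamma\in\Gamma$ and $\eta>0$ there is $Z'\subset Z$ with $m(Z')>1-\eta$ such that, for sequences $z_i$ in $Z'$,
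\begin{enumerate}
\item[(i)] $\varphi(z_i)\to\infty$ if and only if $\varphi(\gamma z_i)\to\infty$, and
\item[(ii)] in that case the distance from $\psi(\gamma z_i)$ to $\gamma\psi(z_i)$ tends to $0$.
\end{enumerate}
Then $f\mapsto\lim_{R\to\infty}m\bigl(1_{\{\varphi>R\}}\,f\circ\psi\bigr)$, for $f\in C(W)$, is a $\Gamma$--invariant measure on $W$. Its total mass is $\lim_{R\to\infty}m\{\varphi>R\}$.
\end{lemma}
\begin{proof}
For $u\in\ell^\infty(Z)$ put $m_\infty(u)=\lim_Rm(1_{\{\varphi>R\}}u)$. The limit exists by monotonicity, and $0\leq m_\infty\leq m$. Since $m$ is invariant,
\[ m_\infty(u)=\lim_Rm\bigl(1_{\{\varphi\circ\gamma>R\}}\,u\circ\gamma\bigr). \]
By (i), the nested families $Z'\cap\{\varphi>R\}$ and $Z'\cap\{\varphi\circ\gamma>R\}$ are cofinal in one another. Hence $|m_\infty(u)-m_\infty(u\circ\gamma)|\leq2\eta\|u\|_\infty$. By (ii) and uniform continuity,
\[ |m_\infty(f\circ\psi\circ\gamma)-m_\infty(f\circ\gamma\circ\psi)|\leq2\eta\|f\|_\infty. \]
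Now take $u=f\circ\psi$ and let $\eta\to0$.
\end{proof}

\subsection{Arithmetic lattices}

The following is the commensurability criterion of \cite[\S 1.6]{GPS}.

\begin{proposition}[Gromov--Piatetski-Shapiro]\label{prop:gps}
If two arithmetic lattices in $G$ have Zariski dense intersection, then the intersection has finite index in both.
\end{proposition}

For non-arithmetic lattices we need the representation that appears in Margulis's proof of arithmeticity. Compare \cite[\S 3]{BFMS}.

\begin{lemma}\label{lem:place}
Let $\Gamma<G$ be a non-arithmetic lattice, and let $E\subset\bfF$ be a finitely generated field with $\Gamma<\bfG(E)$. There is an embedding $\sigma\colon E\to k$, where $k$ is $\bfC$ or a finite extension of some $\bfQ_p$, such that
\begin{enumerate}
\item[(i)] for some $\gamma\in\Gamma$, the matrix $\sigma(\gamma)$ has an eigenvalue of absolute value greater than $1$;
\item[(ii)] if $k=\bfC$, then on $\bfQ(\tr\Gamma)$ the map $\sigma$ is neither the inclusion nor its complex conjugate.
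\end{enumerate}
\end{lemma}
\begin{proof}
If some trace $t$ is transcendental, choose $\sigma\colon E\to\bfC$ with $|\sigma(t)|>\max\{|t|,\dim\bfG\}$. If some trace $t$ is algebraic but not integral, choose a $p$--adic embedding of $\bfQ(t)$ with $|\sigma(t)|>1$. It extends to an embedding of $E$ in a finite extension of $\bfQ_p$, because $\bfQ_p$ has infinite transcendence degree.

Otherwise all traces are algebraic integers. The standard arithmeticity criterion then says that $\Gamma$ is arithmetic if its traces are bounded under every complex embedding other than the inclusion and its conjugate; see \cite[\S 12.2]{DM} and \cite[Thm 8.3.2]{MR}. So the traces are unbounded under some such embedding, and we extend it to $E$.
\end{proof}

\subsection{Two theorems from homogeneous dynamics}

\begin{theorem}[Ratner]\label{thm:ratner}
Let $\Gamma_1,\Gamma_2<G$ be lattices. A $\Gamma_1$--invariant probability measure on $G/\Gamma_2$ which gives no mass to finite orbits is the Haar measure.
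\end{theorem}

To obtain this from \cite{Ratner}, induce to a measure on $G/\Gamma_1\times G/\Gamma_2$ which is invariant under the diagonal copy of $G$. The diagonal is a maximal subalgebra of $\frg\oplus\frg$. So each ergodic component is either the Haar measure or lies on a closed diagonal orbit. Closed orbits correspond to finite $\Gamma_1$--orbits, of which there are only countably many.

\begin{theorem}[Benoist \cite{Benoist}]\label{thm:benoist}
The Jordan projections of the elements of a Zariski dense subgroup of a connected, linear, semisimple real Lie group span a closed cone with nonempty interior in the Cartan subspace. In particular they do not lie in a hyperplane.
\end{theorem}

\section{Proof of Theorem \ref{thm:gap}}

By Lemma \ref{lem:series}, it suffices to prove the following statement.

\begin{proposition}\label{prop:gap}
Let $\Gamma_1,\Gamma_2<G$ be lattices. There is $\lambda_*>0$ such that $\lambda_0(\Delta_g)\geq\lambda_*$ whenever $g\in\Isom(\bfH^n)$ and $\Delta_g$ has infinite index in $\Gamma_1$.
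\end{proposition}

Suppose that this fails. Then there are isometries $g_j$ such that the groups $\Delta_j=\Delta_{g_j}$ have infinite covolume and $\lambda_0(\Delta_j)\to0$. After passing to a subsequence, and conjugating $\Gamma_2$ by a reflection if necessary, we may assume that $g_j\in G$. By Lemma \ref{lem:zariski} we may assume that every $\Delta_j$ is Zariski dense. By Proposition \ref{prop:gps}, one of the two lattices is non-arithmetic. The situation is symmetric in $\Gamma_1$ and $\Gamma_2$, so we take $\Gamma_1$ to be non-arithmetic.

Let $E\subset\bfF$ be the field generated by the matrix entries of $\Gamma_1$ and $\Gamma_2$. It is finitely generated. We claim that $g_j\in\bfG(E)$. Both $\Delta_j$ and $g_j^{-1}\Delta_jg_j$ lie in $\bfG(E)$. Hence for $\tau\in\Aut(\bfC/E)$ the element $\tau(g_j)g_j^{-1}$ centralizes $\Delta_j$. It is therefore central in $\bfG$, and so trivial. This proves the claim.

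Choose $\sigma\colon E\to k$ by applying Lemma \ref{lem:place} to $\Gamma_1$, and let
\[ \rho\colon\bfG(E)\to H=\bfG(k) \]
be the induced homomorphism. The group $\rho(\Gamma_1)$ is unbounded and Zariski dense in $\bfG$. For $h\in H$ put $N(h)=\log\max\{\|h\|,\|h^{-1}\|\}$, using an operator norm. This function is nonnegative, symmetric, subadditive and proper.

Let $X=G/\Gamma_2$, with Haar probability measure $\mu$. Let $Z=\bigsqcup_j\Gamma_1/\Delta_j$, and define an equivariant map
\[ x\colon Z\to X,\qquad x(\gamma\Delta_j)=\gamma g_j\Gamma_2. \]
Every point in its image has an infinite $\Gamma_1$--orbit. By Lemma \ref{lem:mean} there is a $\Gamma_1$--invariant mean $m$ on $Z$.

\subsection{The mean projects to the Haar measure}

\begin{lemma}\label{lem:haar}
We have $m(f\circ x)=\int f\,d\mu$ for all $f\in C_c(X)$.
\end{lemma}
\begin{proof}
The left side defines a $\Gamma_1$--invariant measure $\mu'$ on $X$ of mass at most $1$. By Theorem \ref{thm:ratner}, it is enough to show that $\mu'$ has mass $1$ and has no atom on a finite orbit.

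The first assertion is clear if $X$ is compact. Otherwise choose a $\Gamma_2$--invariant family of disjoint horoballs, one at each parabolic fixed point. Represent it by a set $\mathcal V$ of vectors on the light cone in $\bfR^{n,1}$. Disjointness bounds the Lorentz product of distinct $v,v'\in\mathcal V$ away from zero. So for a Euclidean norm, $\|gv\|\,\|gv'\|\gg1$ uniformly in $g\in G$.

For $x(z)=g\Gamma_2$, let $v\in\mathcal V$ minimize $\|gv\|$, and put
\[ \varphi(z)=\|gv\|^{-1},\qquad\psi(z)=[gv]\in\bfP(\bfR^{n,1}). \]
For fixed $\gamma\in\Gamma_1$ we have $\varphi(\gamma z)\asymp\varphi(z)$. When $\varphi(z)$ is large, the same $v$ is the unique minimizer for $g$ and for $\gamma g$, and so $\psi(\gamma z)=\gamma\psi(z)$. Lemmas \ref{lem:escape} and \ref{lem:furstenberg} give $m\{\varphi>R\}\to0$ as $R\to\infty$. The set $\{\varphi\leq R\}$ maps into a compact subset of $X$. Hence $\mu'(X)=1$.

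Now let $x_0\in X$ have a finite orbit, and let $\Gamma'<\Gamma_1$ be its stabilizer. If $x(z)$ lies in a small fixed neighborhood of $x_0$, write $x(z)=\exp(w)x_0$ with $w\in\frg$ small. Here $w\neq0$, since $x(z)$ has an infinite orbit. Put
\[ \varphi(z)=\|w\|^{-1},\qquad\psi(z)=[w]\in\bfP(\frg). \]
For all other $z$, put $\varphi(z)=0$ and choose $\psi(z)$ arbitrarily. For $\gamma\in\Gamma'$ we have $\gamma\exp(w)x_0=\exp(\Ad(\gamma)w)x_0$. So Lemmas \ref{lem:escape} and \ref{lem:furstenberg} apply to $\Gamma'$, and they give $\mu'(\{x_0\})=\lim_Rm\{\varphi>R\}=0$.
\end{proof}

It follows that $m(x^{-1}U)\geq\mu(U)$ for open sets $U\subset X$. Taking complements, $m(x^{-1}A)\leq\mu(A)$ for closed sets $A$.

\subsection{Comparing the two lattices under $\rho$}

Choose a section $s\colon X\to G$ which maps compact sets to bounded sets and is continuous off a closed $\mu$--null set. Such a section is obtained from a locally finite cover by small balls with null boundaries. Define
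\[ \alpha\colon G\times X\to\Gamma_2,\qquad\alpha(g,y)=s(gy)^{-1}g\,s(y). \]
This is a cocycle, that is, $\alpha(gg',y)=\alpha(g,g'y)\alpha(g',y)$. It takes finitely many values on compact sets. For fixed $g$ it is locally constant off a closed null set.

\begin{lemma}\label{lem:compare}
There is $C_0$ such that for every $\gamma\in\Gamma_1$ the set
\[ A_\gamma=\bigl\{y\in X:\ |N(\rho(\alpha(\gamma,y)))-N(\rho(\gamma))|\leq C_0\bigr\} \]
has $\mu(A_\gamma)\geq9/10$.
\end{lemma}
\begin{proof}
For $z\in Z$, the element $s(x(z))$ lies in some $\Gamma_1g_j\Gamma_2\subset\bfG(E)$. We may therefore define $h(z)=\rho(s(x(z)))\in H$. Then
\begin{equation}\label{eq:h}
h(\gamma z)=\rho(\gamma)\,h(z)\,\rho(\alpha(\gamma,x(z)))^{-1}.
\end{equation}
Let $\mathcal X$ be the symmetric space or building of $H$, with a base point $*$. Let $W=\mathcal X\cup\partial\mathcal X$ be its visual compactification, and put
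\[ \psi(z)=h(z)*,\qquad\varphi(z)=d(*,\psi(z)). \]
Given $\gamma$ and $\eta$, Lemma \ref{lem:haar} provides a compact subset of $X$ whose preimage $Z'$ has $m(Z')>1-\eta$. On $Z'$ the last factor in \eqref{eq:h} takes finitely many values. So $\psi(\gamma z)$ stays a bounded distance from $\rho(\gamma)\psi(z)$ in $\mathcal X$. Two sequences at bounded distance which leave every compact set have the same accumulation points in $\partial\mathcal X$. Thus Lemma \ref{lem:escape} applies.

The resulting $\rho(\Gamma_1)$--invariant measure is supported on $\partial\mathcal X$. It is zero by the remark after Lemma \ref{lem:furstenberg}. Hence there is $C_0$ such that
\[ Z_0=\{z:N(h(z))\leq C_0/2\} \]
has $m(Z_0)\geq19/20$.

For any $\gamma\in\Gamma_1$, invariance gives $m(Z_0\cap\gamma^{-1}Z_0)\geq9/10$. By \eqref{eq:h}, the map $x$ sends this set into $A_\gamma$. The boundary of $A_\gamma$ is $\mu$--null. So $\mu(A_\gamma)=\mu(\overline{A_\gamma})\geq m(x^{-1}A_\gamma)\geq9/10$.
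\end{proof}

The mean is invariant only under $\Gamma_1$, whereas $\mu$ is invariant under all of $G$. We use this in the next lemma.

\begin{lemma}\label{lem:radial}
There is $\kappa>0$ such that for all $\gamma\in\Gamma_1$, the logarithm of the spectral radius of $\rho(\gamma)$ equals $\kappa\,\ell(\gamma)$.
\end{lemma}
\begin{proof}
Fix $D_0>0$. Suppose that $\gamma,\gamma'\in\Gamma_1$ satisfy $|d(o,\gamma o)-d(o,\gamma'o)|\leq D_0$. By the Cartan decomposition, $\gamma'=g\gamma g'$ with $g,g'$ in a compact set $\Omega\subset G$ that depends only on $D_0$. Choose a compact $X_0\subset X$ with $\mu(X_0)\geq9/10$, and let $C_1$ bound $N\circ\rho\circ\alpha$ on $\Omega\times X_0$.

As $G$ preserves $\mu$, each of the four conditions
\[ y\in A_{\gamma'},\qquad y\in X_0,\qquad g'y\in A_\gamma,\qquad\gamma g'y\in X_0 \]
fails on a set of measure at most $1/10$. Choose $y$ satisfying all four. The identity
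\[ \alpha(\gamma',y)=\alpha(g,\gamma g'y)\,\alpha(\gamma,g'y)\,\alpha(g',y) \]
then gives
\begin{equation}\label{eq:radial}
|N(\rho(\gamma'))-N(\rho(\gamma))|\leq2C_0+2C_1.
\end{equation}

Let $a,b\in\Gamma_1$ be loxodromic. For $i\geq1$ put $i'=\lfloor i\,\ell(a)/\ell(b)\rfloor$. The displacements of $o$ under $a^i$ and $b^{i'}$ differ by a bounded amount, so \eqref{eq:radial} applies to these elements. The eigenvalues of an element of $H$ are closed under inversion. Hence $N(\rho(a)^i)/i$ tends to the logarithm of the spectral radius of $\rho(a)$, and likewise for $b$. Dividing \eqref{eq:radial} by $i$ shows that the asserted formula holds for all loxodromic elements, with a single constant $\kappa\geq0$. Every other element has a unipotent power, and for it both sides vanish. Finally $\kappa>0$ by Lemma \ref{lem:place}(i).
\end{proof}

\subsection{Completing the proof}

Suppose first that $k$ is $p$--adic. The eigenvalues of elements of $H$ have bounded degree over $k$, so the logarithms of their absolute values lie in a discrete subgroup of $\bfR$. By Lemma \ref{lem:radial} the same is true of the lengths of $\Gamma_1$. This contradicts \eqref{eq:pgt}.

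Suppose next that $k=\bfC$, and let $\frh$ be the Lie algebra of $H$. Let $\mathfrak l\subset\frg\oplus\frh$ be the Lie algebra of the real Zariski closure of
\[ \{(\gamma,\rho(\gamma)):\gamma\in\Gamma_1\}. \]
It projects onto $\frg$. Its projection $\frh'$ to $\frh$ spans $\frh$ over $\bfC$, because $\rho(\Gamma_1)$ is Zariski dense in $\bfG$. Hence $\frh'$ is either $\frh$ or a real form of $\frh$. In both cases it is a simple real Lie algebra. Thus $\mathfrak l$ is either $\frg\oplus\frh'$ or the graph of an isomorphism $\iota\colon\frg\to\frh'$.

In the first case, apply Theorem \ref{thm:benoist} to the graph of a finite index subgroup of $\Gamma_1$ which lies in the connected group with Lie algebra $\mathfrak l$. The logarithm of the spectral radius of $\rho(\gamma)$ is the highest restricted root of $\frh'$ evaluated on the Jordan projection of $\rho(\gamma)$. So Lemma \ref{lem:radial} confines all the Jordan projections of the graph to a hyperplane. This is a contradiction.

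In the second case, each $(\gamma,\rho(\gamma))$ normalizes $\mathfrak l$. Therefore $\iota$ intertwines the action of $\gamma$ on $\frg$ with that of $\rho(\gamma)$ on $\frh'$. If $n\neq3$, then $\frh'$ is a real form of $\frh$, and $\sigma(\tr\gamma)=\tr\gamma$ for all $\gamma\in\Gamma_1$. If $n=3$, then $\frh'=\frh$ and $\iota$ is complex linear or conjugate linear. So $\sigma$ acts on all traces as the identity, or on all traces as complex conjugation. Either conclusion contradicts Lemma \ref{lem:place}(ii). This proves Proposition \ref{prop:gap} and Theorem \ref{thm:gap}.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts (1) and (2) are immediate, since the critical exponent is monotone under inclusion.

For (3), lift the two immersions to the universal cover of $N$. The lifts are developing maps, so they differ by an isometry of $\bfH^n$. It follows that $N$ immerses isometrically in $Y=\bfH^n/\Delta_g$ for some $g$. This manifold has infinite volume, and $\lambda_0(\Delta_g)\geq\lambda_*$ by Proposition \ref{prop:gap}. Buser's inequality for complete non-compact manifolds \cite[\S 7]{Buser} bounds the Cheeger constant of $Y$ below by some $c=c(n,\lambda_*)>0$. Let $u$ be the function on $Y$ which counts preimages in $N$. It has compact support, its integral is $\vol(N)$, and its total variation is at most $\area(\partial N)$. The coarea formula gives $\area(\partial N)\geq c\vol(N)$.
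\end{proof}

\section{Proof of Theorem \ref{thm:matching}}

Take $c=\epsilon/3$, with $\epsilon$ as in Theorem \ref{thm:gap}. Call an isometry $g$ \emph{commensurating} if $\Gamma_1\cap g^{-1}\Gamma_2g$ has finite index in $\Gamma_1$. A short representative of a class in $\mathcal C_1(L)$ lies in $B_{L+2D}$. So by Theorem \ref{thm:gap}, an isometry which is not commensurating realizes $\Phi$ on $\ll e^{(n-1-\epsilon)L}$ of these classes, uniformly in the isometry. By \eqref{eq:pgt}, any $e^{cL}$ such isometries together realize $\Phi$ on a proportion
\begin{equation}\label{eq:few}
\ll Le^{-2cL}
\end{equation}
of $\mathcal C_1(L)$. If $\theta_L\geq e^{-cL}$ for arbitrarily large $L$, then some isometry must be commensurating. This proves (1).

Now assume the hypotheses of (2). By (1) we may conjugate $\Gamma_2$ so that it is commensurable with $\Gamma_1$. By Margulis \cite[Ch IX]{Margulis}, the commensurator $\Gamma=\Comm(\Gamma_1)$ in $\Isom(\bfH^n)$ is a lattice. It contains both groups with finite index, and the commensurating isometries are exactly its elements. By \eqref{eq:few}, the classes $\mathfrak c$ and $\Phi(\mathfrak c)$ are conjugate in $\Gamma$ for all but $o(\pi(L))$ of the $\mathfrak c\in\mathcal C_1(L)$. Here and below, $L$ tends to infinity in the given set.

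Let $\chi_j$ be the character of $\bfC[\Gamma/\Gamma_j]$. It is a bounded class function on $\Gamma$, so
\begin{equation}\label{eq:sums}
\sum_{\mathfrak c\in\mathcal C_1(L)}\chi_j(\mathfrak c)=\sum_{\mathfrak c\in\mathcal C_2(L)}\chi_j(\mathfrak c)+o(\pi(L)),\qquad j=1,2.
\end{equation}

We evaluate both sides. The $\Gamma_i$--set $\Gamma/\Gamma_j$ defines a finite cover of $M_i$. Its number of components is
\[ |\Gamma_i\backslash\Gamma/\Gamma_j|=\langle\chi_i,\chi_j\rangle, \]
where the inner product is taken on a finite quotient of $\Gamma$ through which both characters factor. For $\mathfrak c\in\mathcal C_i(L)$, the number $\chi_j(\mathfrak c)$ counts the closed lifts of degree one of the corresponding oriented geodesic. Every other primitive closed geodesic of length at most $L$ in the cover lies over one of length at most $L/2$. The number of these is $o(\pi(L))$. Applying \eqref{eq:pgt} to each component of the cover gives
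\[ \sum_{\mathfrak c\in\mathcal C_i(L)}\chi_j(\mathfrak c)=\bigl(\langle\chi_i,\chi_j\rangle+o(1)\bigr)\pi(L). \]
By \eqref{eq:sums}, $\langle\chi_1-\chi_2,\chi_j\rangle=0$ for $j=1,2$. Hence $\chi_1-\chi_2$ has norm zero, and the two modules are isomorphic.\qed

\section{Proof of Theorem \ref{thm:tuples}}

In this section we view isometries as matrices acting on $\bfR^{n,1}$. By Theorem \ref{thm:gap} and Lemmas \ref{lem:zariski} and \ref{lem:series}, there is $\epsilon>0$ such that
\begin{equation}\label{eq:prob}
|\Delta\cap B_R|\ll e^{-\epsilon R}|B_R|
\end{equation}
uniformly for two kinds of subgroups $\Delta<\Gamma_1$. The first kind are the groups $\Delta_g$, all of which have infinite index by hypothesis. The second kind are the subgroups which are not Zariski dense.

Let $\gamma_1,\dots,\gamma_r$ be independent and uniformly distributed in $B_R$, and put $q=(n+1)^2$. The group $G$ spans the full matrix algebra, which has dimension $q$. So if $\mathcal A$ is a proper unital subalgebra, then $\Gamma_1\cap\mathcal A$ is a subgroup which is not Zariski dense. By \eqref{eq:prob}, each new $\gamma_i$ enlarges the algebra generated by its predecessors with probability $1-O(e^{-\epsilon R})$, until that algebra is full. Thus $\gamma_1,\dots,\gamma_q$ generate the full algebra with probability $1-O(e^{-\epsilon R})$. Fix such $\gamma_1,\dots,\gamma_q$.

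We now count the isometries $g$, up to left multiplication by $\Gamma_2$, for which all the elements $\gamma_i'=g\gamma_ig^{-1}$ with $i\leq q$ lie in $\Gamma_2$. Each $\gamma_i'$ moves the point $go$ by at most $R$. If $\Gamma_2$ has cusps, fix an invariant family of disjoint horoballs whose complement has compact quotient. The point $go$ cannot lie at depth greater than $R$ in one of them. If it did, every $\gamma_i'$ would preserve that horoball, and so would preserve a line in $\bfR^{n,1}$.

In all cases, then, we may choose $g$ in its coset so that $d(o,go)\leq R+O(1)$. It follows that $d(o,\gamma_i'o)\leq3R+O(1)$. There are $\ll e^{3(n-1)qR}$ possibilities for $(\gamma_1',\dots,\gamma_q')$. Each determines $g$, because no nontrivial isometry commutes with $\gamma_1,\dots,\gamma_q$.

If the whole $r$--tuple is conjugate into $\Gamma_2$, then $\gamma_{q+1},\dots,\gamma_r$ lie in $\Delta_{g^{-1}}$ for one of these $g$. By \eqref{eq:prob} the probability of this is
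\[ \ll e^{3(n-1)qR}\,e^{-\epsilon(r-q)R}. \]
The theorem follows, with $c=\epsilon$, once $r$ is chosen so that $\epsilon(r-q)\geq3(n-1)q+\epsilon$.\qed

\section{Final Remarks}

The proof of Proposition \ref{prop:gap} is by contradiction and gives no estimate for $\epsilon$. The constants $c$ and $r$ in Theorems \ref{thm:matching} and \ref{thm:tuples} are ineffective for the same reason.

The length spectrum problem remains open in two related senses. It corresponds to $r=1$ in the setting of Theorem \ref{thm:tuples}, with all elements shared rather than a small proportion. Our argument does not reach this case, because a single loxodromic element has a centralizer of positive dimension and does not determine the isometry that conjugates it.

Also, if two manifolds have the same lengths and holonomies, then one isometry for each class realizes a matching. This uses about $e^{(n-1)L}$ isometries, and Theorem \ref{thm:matching} applies only below $e^{cL}$. What the theorem does show is that a non-arithmetic isospectral pair which is not a Sunada pair must use exponentially many unrelated conjugacies. It cannot be explained by any finite list of isometric identifications between pieces of the two manifolds.

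\medskip
\textbf{Question 1.} Let $M_1,M_2$ be finite volume hyperbolic $3$--manifolds.
\begin{itemize}
\item[(1)] Can $\epsilon$ be bounded below in terms of $\vol(M_1)$ and $\vol(M_2)$?
\item[(2)] If $M_1,M_2$ are not commensurable, does the conclusion of Theorem \ref{thm:tuples} hold with $r=2$?
\end{itemize}

\end{document}
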